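\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[A Torelli theorem for algebraic geometry codes]{A Torelli Theorem for Algebraic Geometry Codes of Large Genus}
\author{Claude}
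\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

An algebraic geometry code records the values that the sections of a line bundle take at finitely many points of a curve. Fix a perfect field $\FF$. By a \emph{triple} $(X,D,L)$ we mean a curve $X$ of genus $g$ over $\FF$, an ordered set $D=P_1+\dots+P_n$ of distinct rational points, and a line bundle $L$ of degree $m$ with a chosen basis of its fibre at each $P_i$. The associated code
\[ C\,=\,C(X,D,L)\,\subseteq\,\FF^n \]
is the image of $H^0(X,L)$ under evaluation at the $P_i$. Put
\[ a=m-2g+2,\qquad b=n-m,\qquad\text{so that}\quad n=2g-2+a+b. \]
When $a,b>0$ the code is called strongly algebraic-geometric \cite{PSW}, and $b$ and $a$ are the designed distances of $C$ and of its dual.

The Torelli problem asks whether $C$ determines the triple. It underlies the classification of these codes, the computation of their automorphism groups \cite{GK,JK,Wesemeyer}, and the uniqueness of the secret key in the cryptosystems built from them. Munuera and Pellikaan \cite{MP} treated the case in which $X$ and $D$ are given. The main general result is due to M\'arquez-Corbella, Mart\'inez-Moro and Pellikaan \cite{MMP}: if $2g+2\le m<n/2$, then $X\subseteq\PP(C)$ is the intersection of the quadrics through the $n$ points. One can also apply this to dual and shortened codes, but it always requires $n\ge 4g+5$. Similarly, the proofs of the attack in \cite{CMP} leave out some codes with $2g<n<6g$. For $n\le 4g+4$ we know of no general answer. This is a serious restriction: by the Drinfeld--Vl\u adu\c t bound \cite{DV}, every curve of large genus over a field with at most $23$ elements has fewer than $4g$ rational points.

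We prove here a Torelli theorem that reaches down to $n=2g+4\sqrt g+O(1)$. The hypothesis is
\begin{equation}\label{Range}
a,b\ge 3\quad\text{and}\quad (a-2)(b-2)>4g,
\end{equation}
the last inequality being equivalent to $ab>2n$. If $n\ge(2+\varepsilon)g$, this admits all degrees $2g-2<m<n$ apart from a number bounded in terms of $\varepsilon$. Some curves have to be set aside. We call a separable covering $Y\to Z$ of degree $d$, with $Z$ of genus $h$, \emph{exceptional} if
\begin{equation}\label{Exceptional}
4\le 2d<\min(a,b)\quad\text{and}\quad d(a+b)+d^2(2h-2)\le n.
\end{equation}
When $Y$ has genus $g$, the second condition says that the ramification divisor has degree at least $(1-\frac1d)n$.

\begin{theoremalpha}\label{ThmA}
Let $(X,D,L)$ be a triple of genus $g$ satisfying \eqref{Range}, and let $(X',D',L')$ be any triple of genus at most $g$ with the same code. Then the two triples are isomorphic, unless $X$ or $X'$ is the source of an exceptional covering defined over $\FF$.
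\end{theoremalpha}

\noi In particular, if $X$ has no exceptional covering, then every monomial automorphism of $C$ comes from an automorphism of $X$ that preserves the set $D$ and the class of $L$. (Apply the Theorem with the points permuted and the bases rescaled.)

Exceptional coverings are rare. Since $a+b\ge4d+2$, condition \eqref{Exceptional} forces $hd^2+d(d-1)\le g$, so a general complex curve of genus $g\ge3$ has none. It also forces $2(a+b)-8\le n$, that is, $n\le 4g+4$, which is why they do not appear in \cite{MMP}. On the other hand, for every $d\ge2$ and $h\ge0$ there are exceptional coverings that give rise to pencils of triples with a single code, and the Theorem becomes false if one allows $(a-2)(b-2)=4g$: see Examples \ref{Ex.Ruled} and \ref{Ex.Plane}. We do not decide which triples on an exceptional curve fail to be unique.

Over a small finite field the exceptions disappear.

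\begin{corollary}
Fix $q$, and a real number $\rho>4(\sqrt q-1)/(\sqrt q+3)$. There is an integer $n_0$ such that any triple over $\FF_q$ satisfying \eqref{Range} and $n\ge\max(n_0,\rho g)$ is, up to isomorphism, the only triple of genus at most $g$ with its code. For $q\le 23$ the condition $n\ge \rho g$ can be dropped.
\end{corollary}

\noi This applies for instance to the codes on all rational points of the Garcia--Stichtenoth curves \cite{GS} over $\FF_{16}$ and $\FF_{25}$, where $n/g$ tends to $3$ and $4$.

There is also an infinitesimal statement. Given line bundles $L$ and $M$ on $X$, consider Wahl's Gaussian map \cite{Wahl}
\[ \gamma_{L,M}:\ker\big(H^0(L)\otimes H^0(M)\to H^0(L\otimes M)\big)\lra H^0(\omega_X\otimes L\otimes M). \]
For $M=\omega_X(D)\otimes L^*$, and under \eqref{Range}, its cokernel is dual to the space of first-order deformations of $X\subseteq\PP(C)$ passing through $D$. Bertram, Ein and Lazarsfeld \cite{BEL} proved that $\gamma_{L,M}$ is surjective when both degrees are at least $2g+2$ and their sum is at least $6g+3$; see \cite{Paoletti,Pareschi} for further results.

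\begin{theoremalpha}\label{ThmB}
Let $X$ be a curve of genus $g$ over an algebraically closed field, and let $L$ and $M$ have degrees $2g-2+a$ and $2g-2+b$, where $a,b$ satisfy \eqref{Range}. Put $n=2g-2+a+b$. If $X$ has no exceptional covering, then $\gamma_{L,M}$ is surjective.
\end{theoremalpha}

\noi For $L=M$ the hypothesis reads $\deg L>2g+2\sqrt g$, in place of $\deg L\ge3g+2$. On a very general complex curve, nearly this bound follows from Kawamata--Viehweg vanishing and the nef classes of Kouvidakis \cite{Kouvidakis}. Theorem \ref{ThmB} applies to every curve outside an explicit locus, and in every characteristic.

Both proofs begin with Reider's method \cite{Reider}. An equality of codes produces points on $X\times X'$ with the Cayley--Bacharach property, hence an unstable vector bundle, hence a correspondence with large self-intersection. The main work is to turn such a correspondence into a covering. For this we observe that the negative of the self-intersection is a submodular function of a set of points of $X$ over a large field, and we adapt the method of atoms used by Mader \cite{Mader} and Hamidoune \cite{Hamidoune} in graph theory and additive combinatorics. This occupies \S1. Theorem \ref{ThmB} and the examples are in \S2, and the Appendix recalls why Bogomolov's inequality holds on a product of curves in any characteristic.

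Curves are smooth, projective and geometrically connected, and $\PP(C)$ is the space of one-dimensional quotients of $C$. We write $k$ for an algebraically closed field and $p$ for its characteristic exponent. A \emph{twist} of a curve over $k$ is its conjugate under an integral power of the automorphism $c\mapsto c^p$ of $k$. In characteristic zero twists are trivial, and all the levels defined below are taken to be zero.

\numberwithin{equation}{section}

\section{Proof of Theorem \ref{ThmA}}

We first set up some numerical notation. Let $X$ and $Y$ be curves over $k$, with $X$ of genus $g$. A divisor $\Gamma$ on $X\times Y$ has degrees
\[ e=e(\Gamma)=\Gamma\cdot(\mathrm{pt}\times Y),\qquad f=f(\Gamma)=\Gamma\cdot(X\times \mathrm{pt}) \]
over the two factors. By the Castelnuovo--Severi inequality, the form
\[ \langle\Gamma,\Gamma'\rangle\,=\,ef'+e'f-\Gamma\cdot\Gamma' \]
is positive semi-definite. We write $\|\cdot\|$ for the associated seminorm.

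For the moment $a,b,n$ are arbitrary positive real numbers with $ab>2n$. Put $N=a\,(\mathrm{pt}\times Y)+b\,(X\times\mathrm{pt})$, and
\[ \Phi(\Gamma)\,=\,(N-\Gamma)\cdot\Gamma\,=\,ae+bf-2ef+\|\Gamma\|^2. \]
Then
\begin{equation}\label{Square}
(N-2\Gamma)^2\,=\,2ab-4\Phi(\Gamma)\,=\,2(a-2f)(b-2e)-4\|\Gamma\|^2.
\end{equation}
Say that a non-zero effective divisor $\Gamma$ is \emph{small} if $\Phi(\Gamma)\le n$ and $2f<a$. In that case
\begin{equation}\label{Gap}
(a-2f)(b-2e)\,>\,2\|\Gamma\|^2.
\end{equation}
Thus $2e<b$, and the notion is unchanged if one exchanges the two factors along with $a$ and $b$. Moreover $N-2\Gamma$ lies in the positive cone. By the Hodge index theorem, adding a non-zero class of the closed positive cone to a class of the open one strictly increases its square. In particular, removing a fibre of either projection from a small divisor strictly decreases $\Phi$.

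A \emph{correspondence} is a non-zero effective divisor containing no such fibre. For a prime correspondence, factor $e=e_se_i$ and $f=f_sf_i$ into separable and inseparable degrees. Its \emph{slope} is $e_s/f_s$, and its \emph{level} is the integer $\nu$ with $p^\nu=e_i/f_i$.

Both theorems rest on the following statement.

\begin{proposition}\label{Main.Prop}
Let $t>0$ satisfy $t(a+2g-2)+b\ge n$, and let $\Gamma$ be a small divisor on $X\times Y$ containing a prime correspondence of slope at least $t$. Then one of the following holds.
\begin{itemize}
\item[$(i)$.] $\Gamma$ is the graph of a morphism $\psi:Y\to X$ with $(a+2g-2)\deg\psi+b=n$.
\item[$(ii)$.] There is a separable covering $\varphi:X\to Z$ of degree $d\ge2$, with $Z$ of genus $h$, such that
\[ 2d<a,\qquad 2dt<b,\qquad t\big(da+d^2(2h-2)\big)+db\,\le\, n. \]
\end{itemize}
If $k=\overline\FF$ and $X$ is defined over $\FF$, then in $(ii)$ one can take $\varphi$ to be defined over $\FF$.
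\end{proposition}

For the proof, let $\Omega$ be a separable closure of $k(Y)$. By a \emph{base} we mean a subfield $K\subseteq\Omega$, finitely generated over $k$, over which $\Omega$ is separable algebraic. Write $Y_K$ for the curve with function field $K$. We consider effective divisors $S$ on $X_\Omega$ containing no point of $X(k)$. Those invariant under $\Gal(\Omega/K)$ are the generic fibres of correspondences on $X\times Y_K$.

An arbitrary $S$ comes from a correspondence on $X\times Y_{K_1}$ for some finite extension $K\subseteq K_1\subseteq\Omega$. We put $f(S)=\deg S$, and we define $e(S)$ and intersection numbers \emph{relative to $K$} by computing on $X\times Y_{K_1}$ and dividing by $[K_1:K]$. This does not depend on $K_1$, and it gives a meaning to $\Phi_K(S)$ and to smallness relative to $K$. Passing to another base $K'\subseteq K_1$ divides $e$ and all intersection numbers by $s=[K_1:K']/[K_1:K]$. Therefore
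\begin{equation}\label{Base.Change}
\Phi_{K'}(S)\,=\,bf+\tfrac1s\big(\Phi_K(S)-bf\big).
\end{equation}
Note that $\Phi_K(S)-bf=(a-2f)e+\|S\|^2$ is positive when $S$ is small.

A closed point $y\in X_\Omega$ outside $X(k)$ is the same thing as a $k$-embedding of $k(X)$ in $\overline\Omega$. Call the image $k(y)$. Suppose that $y$ lies over the prime correspondence $\Gamma_0\subseteq X\times Y_K$, of level $\nu$. The separable closures of $k(y)$ and of $K$ in the one-variable function field $k(\Gamma_0)$ are its subfields of $e_i$-th and $f_i$-th powers. It follows that
\[ K_y\,=\,k(y)^{p^{-\nu}} \]
is a base, and that for $K'=K_y$ the factor $s$ in \eqref{Base.Change} is the slope of $\Gamma_0$. In particular $\nu$ depends only on $y$, and $Y_{K_y}$ is a twist of $X$. The stabilizer of $y$ in $\Aut(\Omega/k)$ is $\Gal(\Omega/K_y)$. Two points $y,y'$ of the same level are conjugate under $\Aut(\Omega/k)$, because the natural isomorphism $K_y\to K_{y'}$ extends to their common separable closure.

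Denote by $S\wedge S'$ and $S\vee S'$ the coefficientwise minimum and maximum of two divisors.

\begin{lemma}\label{Submodular}
Relative to a fixed base, let $S$ and $S'$ be small with $\Phi(S)=\Phi(S')=\lambda$, and suppose that $\Phi(S\wedge S')\ge\lambda$. Then $S\vee S'$ is small, and $\Phi(S\vee S')\le\lambda$.
\end{lemma}

\begin{proof}
Put $I=S\wedge S'$ and $U=S\vee S'$, so that $I+U=S+S'$, and work on a surface on which all four are defined. As $S-I$ and $S'-I$ have no common component,
\[ \Phi(S)+\Phi(S')-\Phi(I)-\Phi(U)\,=\,2\,(S-I)\cdot(S'-I)\,\ge\,0. \]
Hence $\Phi(U)\le\lambda$, and $(N-2U)^2>0$ by \eqref{Square}. If $U$ were not small, then $2U-N$ would lie in the positive cone. From
\[ N-2I\,=\,(N-2S)+(N-2S')+(2U-N) \]
we would get $(N-2I)^2>(N-2S)^2$, that is, $\Phi(I)<\lambda$.
\end{proof}

\begin{lemma}\label{Descent}
Let $y$ be a point of $S$, compute relative to $K_y$, and suppose that $S$ is small. Then there is a small divisor $S^*$, invariant under $\Gal(\Omega/K_y)$, such that either $\Phi(S^*)<\Phi(S)$, or else $\Phi(S^*)=\Phi(S)$ and $S^*\ge S$.
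\end{lemma}

\noi Thus $S^*$ is a small correspondence between $X$ and a twist of $X$.

\begin{proof}
Let $U$ be the maximum of the finitely many conjugates of $S$ under $\Gal(\Omega/K_y)$. The small divisors $S'$ with $y\le S'\le U$ form a finite Galois-stable set containing $S$. By Lemma \ref{Submodular}, the members of this set that minimize $\Phi$ are closed under $\vee$. Take for $S^*$ the largest of them.
\end{proof}

Now consider all small correspondences on all products of two twists of $X$, and suppose that there is at least one. Their degrees are bounded and $0<\Phi\le n$, so $\Phi$ takes only finitely many values on them. Let $\lambda$ be the least. Among those with $\Phi=\lambda$, call \emph{extremal} the ones for which $e+f$ is largest.

\begin{lemma}\label{Atoms}
There is a separable covering $\varphi:X\to Z$, possibly of degree one, such that $X\times_ZX$ is extremal. It is the only extremal correspondence on $X\times X$ containing the diagonal.
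\end{lemma}

\begin{proof}
Let $\Gamma\subseteq X_1\times X_2$ be extremal, of degrees $e$ and $f$. The assertion is unaffected by exchanging the factors along with $a$ and $b$, so we may assume that $e\ge f$. After twisting we may assume that $X_1=X$. Take $Y=X_2$ and $K=k(Y)$ in the discussion above, and let $S\subseteq X_\Omega$ be the generic fibre of $\Gamma$.

Every component of $\Gamma$ has slope one. Indeed, a component of larger slope would lead by \eqref{Base.Change} and Lemma \ref{Descent} to a small correspondence with $\Phi<\lambda$, and one of smaller slope would do the same after exchanging the factors. So for every $y\in S$, the invariants relative to $K_y$ agree with those relative to $K$. By Lemma \ref{Descent}, any small $S'$ sharing a point with $S$ then has $\Phi(S')\ge\lambda$, and in case of equality $(e+f)(S')\le(e+f)(S)$. Applying this to $S\wedge S'$ and $S\vee S'$, and using Lemma \ref{Submodular}, we find:
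\begin{equation}\label{Maximal}
\text{if $S'$ is small, meets $S$, and has $\Phi(S')=\lambda$, then $S'\le S$.}
\end{equation}

Suppose that $\sigma\in\Aut(\Omega/k)$ takes a point $y\in S$ to a point $y'\in S$. It takes $K_y$ to $K_{y'}$, and so preserves all the invariants. Therefore $\sigma S=S$ by \eqref{Maximal}. Let $\nu$ be the highest level occurring in $S$, let $B$ be the set of points of $S$ of that level, and put $d=\#B$. Each component of $\Gamma$ of level $\nu'$ has degrees in the ratio $p^{\nu'}$. Since $e\ge f$, it follows that $\nu\ge0$, and that $\nu=0$ only if all levels vanish.

By what we have just seen, the stabilizer $G\subseteq\Aut(\Omega/k)$ of $S$ is transitive on $B$. So the points of $B$ have a common multiplicity $\mu$ in $S$. Fix $y\in B$. The compositum of the fields $k(y')$, for $y'\in B$, lies in the separable closure $\Omega^{p^\nu}$ of $k(y)$. The group $G$ acts on this compositum through a finite quotient, and the stabilizer of $y$ has index $d$ and fixed field $k(y)$. By Galois theory, the fixed field of $G$ defines a separable covering $\varphi:X\to Z$ of degree $d$ whose fibre through $y$ is $B$.

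Since $S$ is invariant under $\Gal(\Omega/K_y)$, we may replace $K$ by $K_y$. Then $y$ is a purely inseparable morphism $Y\to X$ of degree $Q=p^\nu$, and
\[ \Gamma\,=\,(1\times y)^*(I+\Sigma),\qquad I\,=\,\mu\,(X\times_ZX). \]
Here $\Sigma$ is an effective $\mathbf Q$-divisor on $X\times X$, coming from the points of level below $\nu$. Each of its components has smaller degree over the first factor than over the second.

We claim that $Q=1$. Suppose that $Q\ge2$, and put $i=\mu d$, so that $e\ge Qi>i$. The divisor $\Sigma$ has no component in common with its transpose $\Sigma^\tau$, whence
\[ \langle\Sigma,\Sigma^\tau\rangle\,\le\, e(\Sigma)^2+f(\Sigma)^2\,\le\,2(f-i)^2. \]
Write $I+\Sigma=u+v$ with $u^\tau=u$ and $v^\tau=-v$. As $I$ is symmetric, the left side equals $\|u-I\|^2-\|v\|^2$. Moreover $\|u\|^2+\|v\|^2=\|\Gamma\|^2/Q\le\|\Gamma\|^2/2$. Consequently
\begin{equation}\label{Reflection}
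\|I\|\,\le\,\|u\|+\|v\|+\sqrt2\,(f-i)\,\le\,\|\Gamma\|+\sqrt{2(e-i)(f-i)}.
\end{equation}
On the other hand, \eqref{Gap} and the inequality of the means give
\begin{align*}
\Phi(\Gamma)-\Phi(I)\,&=\,(a-2f)(e-i)+(b-2e)(f-i)\\
&\qquad\quad+2(e-i)(f-i)+\|\Gamma\|^2-\|I\|^2\\
&>\,\Big(\|\Gamma\|+\sqrt{2(e-i)(f-i)}\Big)^2-\|I\|^2.
\end{align*}
By \eqref{Reflection}, $I$ is then a small correspondence with $\Phi(I)<\lambda$. This contradiction proves the claim.

Thus all levels vanish, and $\Gamma=\mu\,(X\times_ZX)$. If $Z$ has genus $h$, then
\[ \Phi\big(j\,(X\times_ZX)\big)\,=\,jd(a+b)+j^2d^2(2h-2). \]
This is strictly increasing for $1\le j\le\mu$, because $4\mu d<a+b$. Hence $\mu=1$. The uniqueness follows from \eqref{Maximal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Main.Prop}]
Let $\Gamma^\circ$ be the small correspondence obtained by removing the fibres from $\Gamma$. If $f(\Gamma^\circ)=1$, then $\Gamma^\circ$ is the graph of a morphism $\psi$ of degree at least $t$, and
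\[ \Phi(\Gamma^\circ)\,=\,(a+2g-2)\deg\psi+b\,\ge\, n\,\ge\,\Phi(\Gamma). \]
So no fibres were removed, equality holds, and we are in case (i).

Assume that $f(\Gamma^\circ)\ge2$. Let $S$ be the generic fibre of $\Gamma^\circ$, and choose $y\in S$ on a component of slope $s\ge t$. We now use the parameters $(a,b/t,n/t)$, and write $\Phi'$ for the corresponding function. Relative to $K_y$,
\[ \Phi'(S)\,=\,\tfrac1t\,bf(S)+\tfrac1s\big(\Phi(\Gamma^\circ)-bf(S)\big)\,\le\, n/t, \]
so $S$ is small. Lemma \ref{Descent} provides $S^*$, and then Lemma \ref{Atoms} provides a covering $\varphi$ of some degree $d$.

If $d=1$, then the diagonal $\Delta$ is extremal, and $\lambda=a+b/t+2g-2\ge n/t$. This forces $\Phi'(S^*)=\Phi'(S)=\lambda$, and hence $S^*\ge S$. But then $(e+f)(S^*)>2=(e+f)(\Delta)$, which is impossible. So $d\ge2$, and the inequalities in (ii) express the smallness of $X\times_ZX$. Finally, suppose that $X$ is defined over $\FF$. By uniqueness $X\times_ZX$ is stable under $\Gal(k/\FF)$. So is the subfield $k(Z)\subseteq k(X)$ that it determines, and therefore $\varphi$ descends.
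\end{proof}

Small divisors will come from the following form of Bogomolov's theorem, whose proof is recalled in the Appendix.

\begin{lemma}\label{Bogomolov}
Let $E$ be a rank two vector bundle on $X\times Y$. Assume that $N=\det E$ is the exterior product of line bundles of degrees $a,b>0$, and that $c_2(E)=n<ab/2$. Then $E$ has a subsheaf $N(-\Gamma)$, where $\Gamma$ is a divisor with $2f(\Gamma)<a$ and $\Phi(\Gamma)\le n$.
\end{lemma}

We also need duality for codes. Given any triple, put $L^\perp=\omega_X(D)\otimes L^*$, with bases at the $P_i$ determined by residues. Then
\begin{equation}\label{Duality}
C(X,D,L^\perp)\,=\,C(X,D,L)^\perp
\end{equation}
for the standard bilinear form on $\FF^n$ \cite[\S2.2]{Stichtenoth}. The degree of $L^\perp$ is $m^\perp=2g-2+b$, so passing to the dual exchanges $a$ and $b$.

\begin{proof}[Proof of Theorem \ref{ThmA}]
We return to the notation of the Introduction, and extend scalars to $k=\overline\FF$. By \eqref{Duality} we may assume that $a\le b$. Let $g'=g-\delta$ be the genus of $X'$. The dimensions $g-1+a$ and $g-1+b$ of $C$ and $C^\perp$ both exceed $g'$. So $L'$ and $L'^\perp$ have more than $g'$ sections, and hence have degrees greater than $2g'-2$. Both evaluation maps on $X'$ are then injective, and Riemann--Roch gives
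\[ \deg L'=m-\delta,\qquad \deg L'^\perp=m^\perp-\delta. \]

On $T=X\times X'$, consider the set $\xi$ of the $n$ points $(P_i,P_i')$ and the line bundle
\[ H\,=\,L\boxtimes L'^\perp\,=\,\omega_T\otimes N. \]
Here $N$ is an exterior product, of degrees $a$ and $b'=b+\delta$, and $ab'>2n$. The chosen bases identify $H^0(H|_\xi)$ with $k^n$. Let $\eta$ be the sum of the coordinates. Since the two codes agree, $\eta$ vanishes on $H^0(T,H)=C\otimes C^\perp$. As $H^1(T,H)=0$, we may view $\eta$ as an element of
\[ H^1(T,H\otimes\II_\xi)^*\,=\,\Ext^1(N\otimes\II_\xi,\OO_T). \]
Every point of $\xi$ occurs in $\eta$ with non-zero coefficient, so the resulting extension
\[ 0\lra\OO_T\lra E\lra N\otimes\II_\xi\lra0 \]
is locally free \cite[\S5.1]{HL}, with $c_2(E)=n$.

Let $N(-\Gamma)\subseteq E$ be given by Lemma \ref{Bogomolov}. It has positive degree on $X\times\mathrm{pt}$, so it maps non-trivially to $N\otimes\II_\xi$. We may thus take $\Gamma$ to be an effective divisor through $\xi$, and it is small for the parameters $(a,b',n)$. The extension splits when pulled back to $N(-\Gamma)$. Dually, $\eta$ vanishes on the image of $H^1(T,H(-\Gamma))$, and therefore
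\begin{equation}\label{Relation}
\eta\ \text{ vanishes on the image of }\ H^0(\Gamma,H|_\Gamma)\lra H^0(H|_\xi).
\end{equation}
A fibre contains at most one point of $\xi$, whereas $e+f<(a+b')/2\le n$. So $\Gamma$ contains a prime correspondence $\Gamma_0$. Put $t=(m-\delta)/m\in(0,1]$.

Suppose first that $\Gamma_0$ has slope at least $t$. Since $tm+b'=n$, Proposition \ref{Main.Prop} applies. In case (ii), set $\theta=da+d^2(2h-2)$. The inequality $t\theta+db'\le n$ reads $t(\theta-dm)\le n-dn$. The right side is negative and $t\le1$, so $\theta-dm\le n-dn$, that is, $\theta+db\le n$. As $2d<a\le b$, the covering is exceptional.

In case (i), $\Gamma$ is the graph of a morphism $\psi:X'\to X$ with $m\deg\psi=m-\delta$. So $\delta=0$ and $\psi$ is an isomorphism, and $\psi(P_i')=P_i$ because $\xi\subseteq\Gamma$. By \eqref{Relation} and \eqref{Duality}, the vector $(1,\dots,1)$ belongs to $C(X',D',L'\otimes\psi^*L^*)$. In other words there is a homomorphism $\psi^*L\to L'$ matching the chosen bases, and it is an isomorphism since the degrees agree. Thus the triples are isomorphic over $k$. An isomorphism of triples commutes with the embeddings in $\PP(C)$, so it is unique, and hence it is defined over $\FF$.

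Suppose next that $\Gamma_0$ has slope less than $t$. We exchange the factors, and apply the Proposition to $X'$ with the parameters $(b',a,n)$ and with $1/t$ in place of $t$. This is permitted, since $m\le m^\perp$ implies that
\[ \tfrac1t(b'+2g'-2)+a\,=\,\tfrac1t(m^\perp-\delta)+a\,\ge\, m^\perp+a\,=\,n. \]
The same inequality rules out case (i), in which we would have $\deg\psi>1/t$. So $X'$ has a separable covering of degree $d\ge2$ with $2d<ta\le a$ and
\[ \tfrac1t\big(db'+d^2(2h-2)\big)+da\,\le\, n. \]
The term in parentheses is positive because $2d<b'$. Since $t\le1$ and $b\le b'$, the covering is exceptional.
\end{proof}

\begin{proof}[Proof of the Corollary]
Choose $\alpha>\sqrt q-1$ with $4\alpha/(\alpha+4)\le\rho$. Suppose that a curve with at least $n$ rational points has an exceptional covering onto $Z$ over $\FF_q$. By \eqref{Exceptional} one has $2d^2<n$, so
\[ \#Z(\FF_q)\,\ge\, n/d\,>\,\sqrt{2n}. \]
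Thus $h$ tends to infinity with $n$. The Drinfeld--Vl\u adu\c t bound \cite{DV} states that $\#Z(\FF_q)\le(\sqrt q-1+o(1))h$ as $h\to\infty$, so $n/d\le\alpha(h-1)$ once $n$ is large. Now \eqref{Exceptional} gives
\[ n\,\ge\, d(a+b)+2dn/\alpha\,>\,2(n-2g)+4n/\alpha, \]
and hence $n<\rho g$. The first assertion therefore follows from Theorem \ref{ThmA}. For $q\le23$ one can take $\rho=2$, and $n>2g$ by \eqref{Range}.
\end{proof}

\begin{remark}
No hypothesis on $X'$ is needed if, over $k$, the curve $X$ has simple Jacobian and gonality at least $\sqrt{n/2}$. Indeed, suppose that the triples are not isomorphic, and remove the fibres from the divisor $\Gamma$ above. Then $(e,f)\ne(1,1)$, so $\|\Gamma\|^2<n-(a+b'-2)\le2g$. Now $\|\Gamma\|^2$ is the trace on $H^1(X)$ of $w^\dagger w$, where $w$ is the homomorphism of Jacobians induced by $\Gamma$. This trace is at least $2g$ when $w^\dagger w$ is an isogeny. So $w=0$, and $X$ carries a pencil of degree $f<n/b<\sqrt{n/2}$.
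\end{remark}

\section{Proof of Theorem \ref{ThmB}}

The Gaussian map is restriction to the diagonal $\Delta\subseteq X\times X$:
\[ H^0\big(X\times X,(L\boxtimes M)(-\Delta)\big)\lra H^0\big(\Delta,(L\boxtimes M)(-\Delta)|_\Delta\big). \]
So it suffices to prove that
\begin{equation}\label{Vanishing}
H^1\big(X\times X,(L\boxtimes M)(-2\Delta)\big)\,=\,0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Write $L\boxtimes M=\omega_{X\times X}\otimes N$, so that $N$ is an exterior product of degrees $a$ and $b$. If \eqref{Vanishing} fails, then Serre duality yields a non-split extension
\[ 0\lra\OO(\Delta)\lra E\lra N(-\Delta)\lra0. \]
One has $\det E=N$ and $c_2(E)=\Phi(\Delta)=n$. The subsheaf $N(-\Gamma)\subseteq E$ of Lemma \ref{Bogomolov} has degree greater than $a/2>1$ on $X\times\mathrm{pt}$, so it maps non-trivially to $N(-\Delta)$. We may therefore take $\Gamma=\Delta+\Gamma_1$ with $\Gamma_1$ effective, and $\Gamma_1\ne0$ because the extension does not split. Thus $\Gamma$ is a small divisor which is not a graph, and which has a component of slope one. Proposition \ref{Main.Prop} with $t=1$ produces an exceptional covering.
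\end{proof}

We close with two examples, over the complex numbers, showing that the hypotheses are needed. In each a pencil of curves in $\PP(C)$ passes through $D$, so the conclusions of both theorems fail.

\begin{example}[Curves on ruled surfaces]\label{Ex.Ruled}
Fix $d\ge2$, a curve $Z$ of genus $h$, and a line bundle $A$ on $Z$ of degree $r>2d(h+1)$. A general pencil in $|A\boxtimes\OO(d)|$ on $Z\times\PP^1$ has a base locus $D$ consisting of $n=2dr$ distinct points. Put $\LL=A\boxtimes\OO(d-1)$, and choose bases of its fibres along $D$. For a smooth member $X$ of the pencil, $\LL(-X)=\OO_Z\boxtimes\OO(-1)$ has no cohomology. So the code of $(X,D,\LL|_X)$ is the image of $H^0(Z\times\PP^1,\LL)$, whatever $X$ may be. These triples are pairwise non-isomorphic, since $\LL$ is very ample and the curves therefore have distinct images in $\PP(C)$. By adjunction,
\[ a\,=\,r+d(2-2h)\,>\,4d,\qquad b\,=\,r. \]
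Thus \eqref{Range} holds, and $X\to Z$ is exceptional, with equality in the second condition of \eqref{Exceptional}.
\end{example}

\begin{example}[Plane curves]\label{Ex.Plane}
Let $D$ be the base locus of a very general pencil of plane curves of degree $r\ge4$, and put $\LL=\OO_{\PP^2}(r-2)$. As before, all the smooth members give the same code. Here $n=r^2$, $a=r$ and $b=2r$, so that $(a-2)(b-2)=4g$. A very general member has simple Jacobian and gonality $r-1$, and therefore has no exceptional covering. So the strict inequality in \eqref{Range} cannot be weakened.
\end{example}

\appendix
\section{Bogomolov's inequality on a product of curves}

In characteristic zero Lemma \ref{Bogomolov} is a case of Bogomolov's theorem, and for products of curves it is known in all characteristics \cite{Moriwaki,Sun}. Since finite fields are our main concern, we include the short argument. It uses a theorem of Faltings \cite{Faltings}, explained also in \cite{Seshadri}: if $V$ is a semistable vector bundle on a curve over $k$, then there is a non-zero vector bundle $F$ with $H^0(V\otimes F)=H^1(V\otimes F)=0$.

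\begin{proof}[Proof of Lemma \ref{Bogomolov}]
Suppose that the restriction of $E$ to some fibre $X\times\{y\}$ is semistable, and choose $F$ on $X$ accordingly. Then $\mathrm{pr}_{2*}(E\otimes\mathrm{pr}_1^*F)$ vanishes and $R^1\mathrm{pr}_{2*}(E\otimes\mathrm{pr}_1^*F)$ has finite length, so $\chi(E\otimes\mathrm{pr}_1^*F)\le0$. On the other hand,
\[ \mathrm{ch}(E)\,=\,2\exp(N/2)+\big(\tfrac{ab}2-n\big)[\mathrm{pt}]. \]
Since $N$ is an exterior product, the contribution of the first term to the Riemann--Roch formula is a multiple of $\chi(E|_{X\times\{y\}}\otimes F)=0$. Hence
\[ \chi(E\otimes\mathrm{pr}_1^*F)\,=\,\operatorname{rk}F\cdot\big(\tfrac{ab}2-n\big)\,>\,0, \]
a contradiction.

Semistability is open in families and is insensitive to field extension \cite[\S\S1.3, 2.3]{HL}. So the restriction of $E$ to $X_{k(Y)}$ has a line subbundle of degree greater than $a/2$. Extend it to a saturated subsheaf of $E$. This is invertible, say $N(-\Gamma)$, and $2f(\Gamma)<a$. The quotient is $\OO(\Gamma)\otimes\II_W$ for a finite scheme $W$, and $n=c_2(E)=\Phi(\Gamma)+\operatorname{length}W$.
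\end{proof}

\end{document}
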